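\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Tor{\operatorname{Tor}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\fka{\mathfrak a}
\def\fkN{\mathfrak N}
\def\K{\mathrm K}
\def\e{\mathrm e}
\def\Q{\mathrm Q}

\title[Almost Gorenstein fiber products]{A short proof of the criterion for almost Gorenstein fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Endo, Goto, and Isobe proved that the fiber product of two $d$-dimensional Cohen--Macaulay local rings over a $(d-1)$-dimensional regular local ring with infinite residue field is almost Gorenstein exactly when both factors are. We give a short, self-contained proof. It constructs no canonical ideal, does not separate cases according to the factors, and uses no induction on $d$.
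\end{abstract}

\maketitle

\section{Introduction}

Given ring homomorphisms $f:R\to T$ and $g:S\to T$, their fiber product is the ring
$$
R\times_TS=\{(a,b)\in R\times S\mid f(a)=g(b)\}.
$$
Its Cohen--Macaulay and Gorenstein properties have been studied for a long time; see, for instance, \cite{AAM, O}. The Gorenstein property is very restrictive here: when $T$ is a field and $R,S$ are one-dimensional Cohen--Macaulay local rings, it holds only if both are discrete valuation rings (DVRs).

Almost Gorenstein rings form a larger class. Barucci and Fr\"oberg \cite{BF} introduced them among analytically unramified rings of dimension one. Goto, Matsuoka, and Phuong \cite{GMP} removed the first restriction, and Goto, Takahashi, and Taniguchi \cite{GTT} removed the second. The aim of this note is to simplify the proof of the following theorem of Endo, Goto, and Isobe.

\begin{thm}[{\cite[Theorem 1.1]{EGI}}]\label{main}
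Let $f:R\to T$ and $g:S\to T$ be surjective ring homomorphisms, where $(R,\m)$ and $(S,\n)$ are Cohen--Macaulay local rings of dimension $d>0$, and $T$ is a regular local ring of dimension $d-1$ whose residue field $k$ is infinite. If $A=R\times_TS$ has a canonical module, then the following are equivalent.
\begin{enumerate}[$(1)$]
\item $A$ is almost Gorenstein.
\item Both $R$ and $S$ are almost Gorenstein.
\end{enumerate}
\end{thm}

The statement in \cite{EGI} also assumes that the total ring of fractions $\Q(A)$ is Gorenstein. We shall not use this assumption.

For $d=1$, the proof in \cite{EGI} builds a fractional canonical ideal of $A$ when neither factor is a DVR, and gives a separate argument when one factor is. An induction follows, with cases according to which factors are Gorenstein. Later work on these fiber products \cite{AKS, E} also goes through explicit canonical ideals. We too treat $d=1$ first, but replace both stages.

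In dimension one, $R$ is almost Gorenstein if and only if $\Hom_R(\m,\K_R)\cong\End_R(\m)$. For $A$, each side of this isomorphism is the direct sum of the corresponding modules for $R$ and $S$, whether or not these are DVRs. This proves the theorem for $d=1$. In higher dimension, the regular ring $T$ is an Ulrich module of dimension $d-1$, just like the cokernels in the definition of almost Gorenstein rings. One minimal reduction therefore serves for all these modules, and brings us to dimension one in a single step.

The one-dimensional criterion is not new. It is the canonical dual of Kobayashi's criterion $\m\K_R\cong\m$ \cite{K}, which \cite{EGI} quotes; see also \cite[Theorem 2.7]{IK}. D'Anna and Strazzanti \cite{DS} express it by saying that $\m$ is a canonical module of $\m:\m$. The splitting of the endomorphism ring of the maximal ideal of $A$ appears in the proof of \cite[Proposition 2.2]{EGI}, where it is applied to the Gorenstein property. Our choice of a reduction modulo an annihilating element follows \cite[Proposition 3.6]{GTT}. What we add is the observation that these tools, used as above, make the constructions and cases unnecessary. We prove everything we need about almost Gorenstein rings, and quote only textbook results from \cite{BH}.

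Throughout, $\K_R$ is the canonical module of $R$. We write $\ell(M)$, $\mu(M)$, and $\e(M)$ for the length, the minimal number of generators, and the multiplicity with respect to the maximal ideal of a finitely generated module $M$ over a local ring. For a module over a quotient ring, these numbers are the same over either ring.

\section{Basic facts}

We first state the results taken from \cite{BH}.

\begin{fact}[{\cite[Sections 3.2, 3.3]{BH}}]\label{can}
Let $R$ be a Cohen--Macaulay local ring with canonical module $K$.
\begin{enumerate}[$(1)$]
\item $K$ is maximal Cohen--Macaulay, $\Hom_R(K,K)\cong R$, and $\Hom_R(-,K)$ is a duality on maximal Cohen--Macaulay modules.
\item $\ell(K_\p)=\ell(R_\p)$ for every minimal prime $\p$.
\item If $\fka$ is generated by a regular sequence, then $\K_{R/\fka}\cong K/\fka K$.
\item A Cohen--Macaulay quotient ring $R'$ of $R$ of the same dimension has canonical module $\Hom_R(R',K)$. Hence $\Hom_R(M,K)\cong\Hom_{R'}(M,\K_{R'})$ for every $R'$-module $M$.
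\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Sections 4.6, 4.7]{BH}}]\label{mult}
Let $(R,\m)$ be a Noetherian local ring.
\begin{enumerate}[$(1)$]
\item If $R/\m$ is infinite, then $\m$ has a reduction generated by $\dim R$ elements.
\item Let $C$ be a Cohen--Macaulay module of dimension $s$, and let $\fka\subseteq\m$ be an ideal generated by $s$ elements with $\m^{n+1}C=\fka\m^nC$ for some $n\ge0$. Then $\e(C)=\ell(C/\fka C)$. Thus $\mu(C)=\e(C)$ if and only if $\m C=\fka C$.
\end{enumerate}
\end{fact}

In the setting of Theorem \ref{main}, the projections $A\to R$ and $A\to S$ are surjective, and the sequence of $A$-modules
\begin{equation}\tag{$*$}
0\longrightarrow A\longrightarrow R\oplus S\xrightarrow{\,(f,-g)\,}T\longrightarrow0
\end{equation}
is exact. The next lemma is well known (see \cite{AAM}).

\begin{lem}\label{fp}
$A$ is a $d$-dimensional Cohen--Macaulay local ring with maximal ideal $J=(\m\times\n)\cap A$ and residue field $k$. If $A$ has a canonical module, so do $R$ and $S$.
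\end{lem}

\begin{proof}
The ring $A$ is Noetherian, being a submodule of the Noetherian $A$-module $R\oplus S$. An element of $A\setminus J$ has two invertible coordinates, and its inverse lies in $A$; so $A$ is local. As $R\oplus S$ is a faithful $A$-module of dimension $d$, we have $\dim A=d$, and the depth lemma applied to $(*)$ gives depth $d$. The last claim is Fact \ref{can} (4).
\end{proof}

\section{Review of almost Gorenstein rings}

In this section $(R,\m)$ is any Cohen--Macaulay local ring of dimension $d>0$ with a canonical module $K$.

\begin{defn}[{\cite[Definition 1.1]{GTT}}]\label{def}
The ring $R$ is \emph{almost Gorenstein} if some injective $R$-linear map $R\to K$ has a cokernel $C$ with $\mu(C)=\e(C)$. The case $C=0$ is allowed.
\end{defn}

The two lemmas below are forms of \cite[Lemma 3.1 and Theorem 3.7]{GTT}.

\begin{lem}\label{coker}
Let $x\in K$ and $C=K/Rx$. The map $R\to K$, $1\mapsto x$, is injective if and only if $\dim C<d$. In that case $C$ is zero or Cohen--Macaulay of dimension $d-1$.
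\end{lem}

\begin{proof}
Since $R$ is unmixed, the map is injective if and only if it is so at every minimal prime. By Fact \ref{can} (2), this means that it is surjective at every minimal prime, that is, $\dim C<d$. The depth lemma gives the second claim.
\end{proof}

\begin{lem}\label{cut}
Let $\fka$ be generated by an $R$-regular sequence of length $d-1$. Then $R/\fka$ is almost Gorenstein if and only if $\m C=\fka C$ for some module of the form $C=K/Rx$. When this holds, $R$ is almost Gorenstein.
\end{lem}

\begin{proof}
By Fact \ref{can} (3), the cokernels of the maps $R/\fka\to\K_{R/\fka}$ are the modules $C/\fka C$ with $C=K/Rx$. As $\dim R/\fka=1$, Lemma \ref{coker} says that such a map is injective exactly when $C/\fka C$ has finite length. For a module of finite length, $\mu=\e$ means that it is killed by $\m$. This proves the equivalence. If $\m C=\fka C$, then $\dim C\le d-1$, so $R$ is almost Gorenstein by Lemma \ref{coker} and Fact \ref{mult} (2).
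\end{proof}

We now prove the one-dimensional criterion. Arguments with the maximal ideals of $\End_R(\m)$, similar to the last step, occur in \cite[Lemma 2.5]{IK} and \cite[Remark 3.2]{AKS}.

\begin{prop}[cf.\ \cite{DS, K}]\label{crit}
If $d=1$ and $R/\m$ is infinite, then the following are equivalent, where the isomorphisms are $R$-linear.
\begin{enumerate}[$(1)$]
\item $R$ is almost Gorenstein.
\item $\m K\cong\m$.
\item $\Hom_R(\m,K)\cong\End_R(\m)$.
\end{enumerate}
\end{prop}

\begin{proof}
All three conditions hold for a DVR, so assume that $\m$ is not principal. Then every $R$-linear map $\m\to R$ has image in $\m$. Indeed, a surjection would split, giving $\m=Ra\oplus L$ with $a$ a non-zerodivisor, and $aL\subseteq Ra\cap L=0$ would force $\m=Ra$.

$(2)\Leftrightarrow(3)$ The kernel $\Tor_1^R(R/\m,K)$ of $\m\otimes_RK\to\m K$ has finite length, and $K$ has positive depth. Hence
$$
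\Hom_R(\m K,K)\cong\Hom_R(\m\otimes_RK,K)\cong\Hom_R(\m,R)=\End_R(\m).
$$
Since $\m$ and $\m K$ are maximal Cohen--Macaulay, they are isomorphic if and only if their $K$-duals are.

$(1)\Rightarrow(2)$ There is $x\in K$ with $\m K\subseteq Rx\cong R$. For each $y\in K$, the map $\m\to Rx$, $a\mapsto ay$, has image in $\m x$ by the first paragraph. So $\m K=\m x\cong\m$.

$(2)\Rightarrow(1)$ The ring $E=\End_R(\m)\subseteq\Q(R)$ is commutative and module-finite over $R$. It therefore has finitely many maximal ideals, each containing $\m E$. Fix an isomorphism $\theta:\m K\to\m$, and define an $R$-linear map
$$
\rho:K\to E,\qquad \rho(y)(a)=\theta(ay).
$$
Then $\rho(K)\m=\m$. On the other hand, $\fkN\m\ne\m$ for each maximal ideal $\fkN$ of $E$, by Nakayama's lemma, because $\m$ is a finitely generated faithful $E$-module. So each $\rho^{-1}(\fkN)$ is a proper submodule of $K$ containing $\m K$. The vector space $K/\m K$ over the infinite field $R/\m$ is not a finite union of proper subspaces, so $\rho(x)$ is a unit of $E$ for some $x\in K$. Then $\theta(\m x)=\m=\theta(\m K)$, whence $\m x=\m K$. Lemma \ref{cut} with $\fka=0$ now gives (1).
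\end{proof}

\section{Proof of Theorem \ref{main}}

We return to the setting of Theorem \ref{main}, and regard modules over $R$, $S$, and $T$ as $A$-modules.

\subsection{The case where $d=1$}\label{one}

Here $T=k$ and $J=\m\oplus\n$. If $M$ is an $R$-module and $N$ is an $S$-module, both with zero socle, then
\begin{equation}\tag{$**$}
\Hom_A(M,N)=0=\Hom_A(N,M),
\end{equation}
since the image of such a map is killed by both $\m\times0$ and $0\times\n$, hence by $J$. By Fact \ref{can} (4) and $(**)$, respectively, we obtain
\begin{align*}
\Hom_A(J,\K_A)&\cong\Hom_R(\m,\K_R)\oplus\Hom_S(\n,\K_S),\\
\End_A(J)&\cong\End_R(\m)\oplus\End_S(\n).
\end{align*}
The four summands have zero socle, so by $(**)$ every $A$-linear map between the two right-hand sides is diagonal. Therefore $\Hom_A(J,\K_A)\cong\End_A(J)$ if and only if
$$
\Hom_R(\m,\K_R)\cong\End_R(\m)\quad\text{and}\quad\Hom_S(\n,\K_S)\cong\End_S(\n).
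$$
By Proposition \ref{crit}, this is the assertion of the theorem.

\subsection{The general case}

For each $X\in\{A,R,S\}$ that is almost Gorenstein, fix a cokernel $C_X$ as in Definition \ref{def}. Let $\mathcal U$ consist of these modules and $T$. Every nonzero $U\in\mathcal U$ is a Cohen--Macaulay $A$-module of dimension $d-1$ with $\mu(U)=\e(U)$. For $C_X$ this follows from Lemma \ref{coker}, and for the regular ring $T$ both numbers equal $1$.

Since these finitely many modules have dimension less than $d$, some non-zerodivisor $\beta\in J$ of $A$ kills them all. By Fact \ref{mult} (1), choose $\fka=(\alpha_1,\dots,\alpha_{d-1})\subseteq J$ whose image in $A/(\beta)$ is a reduction of the maximal ideal. Fact \ref{mult} (2) gives
$$
JU=\fka U\qquad\text{for all }U\in\mathcal U.
$$
Moreover, $\beta,\alpha_1,\dots,\alpha_{d-1}$ is a system of parameters of $A$, hence of $R$ and $S$, so the $\alpha_i$ form a regular sequence on all three rings. Lemma \ref{cut} now shows that each $X\in\{A,R,S\}$ is almost Gorenstein if and only if $X/\fka X$ is. (For the ``only if'' part, use $JC_X=\fka C_X$.)

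Finally, $JT=\fka T$ says that the $\alpha_i$ map to a regular system of parameters of $T$. Thus $T/\fka T=k$ and $\Tor_1^A(A/\fka,T)=0$, so $(*)$ stays exact modulo $\fka$. In other words,
$$
A/\fka\cong(R/\fka R)\times_k(S/\fka S).
$$
These three rings are one-dimensional and Cohen--Macaulay, and they have canonical modules. Applying Subsection \ref{one} to them completes the proof. \qed

\medskip

We end with a known example showing that the hypothesis on $k$ cannot be dropped.

\begin{ex}
Let $k=\mathbb Z/(2)$. The rings $R=k[[X,Y]]/(XY)$ and $S=k[[Z]]$ are Gorenstein, whereas $R\times_kS\cong k[[X,Y,Z]]/(XY,YZ,ZX)$ is not almost Gorenstein in the sense of Definition \ref{def}, by \cite[Remark 3.5]{GTT}.
\end{ex}

\end{document}
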